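\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\def\proof{\noindent\textit{Proof:} }
\def\fin{\hfill$\blacksquare$\par\medskip}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}

\begin{document}
\title{\bf A necessary and sufficient condition for extinction in semilinear parabolic equations with arbitrary absorption potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the bounded measurable potentials $a\ge0$ such that, for every $q\in(0,1)$, all solutions of the Cauchy--Dirichlet problem for $u_t-\Delta u+a(x)|u|^{q-1}u=0$ vanish in finite time. The condition is that a Wiener-type series stays bounded along chains of points. No symmetry or regularity is required of the potential or of the bounded domain. For operators of any order $2m$ with measurable coefficients, the same condition characterizes extinction that is uniform with respect to additional damping. On an interval the criterion becomes
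\[
\sup_x\int|x-y|^{2m-1}\ln^+\Big|\int_x^ya\Big|^{-1}dy<\infty .
\]
In higher dimensions we show that the spectral condition of Kondratiev--V\'eron type is not necessary, and that extinction can depend on $q$.
\end{abstract}

\noindent{\it\footnotesize Key words}. {\scriptsize finite time extinction, strong absorption, Wiener criterion, Hardy inequality, higher order equations\\ MSC 35B40, 35K35, 35K58, 26D10}

\section{Introduction and main results}

Let $\Omega$ be any bounded domain of $\R^N$, $N\ge1$, and let $m\ge1$, $0<q<1$, $f(u)=|u|^{q-1}u$. This paper concerns the problem
\begin{equation}\label{P}
\begin{cases}
u_t+Lu+a(x)f(u)=0&\text{in }\Omega\times(0,\infty),\\
D^\alpha u=0,\quad|\alpha|\le m-1,&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0\in L^2(\Omega).
\end{cases}
\end{equation}
The potential $a$ is measurable, nonnegative and bounded. After multiplying $u$ by a constant we may suppose that $0\le a\le1$. The operator is
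\[
Lu=(-1)^m\sum_{|\alpha|=m}D^\alpha a_\alpha(x,u,Du,\dots,D^mu),
\]
where the Carath\'eodory functions $a_\alpha$ satisfy, for some $\Lambda\ge1$,
\begin{equation}\label{ell}
\sum_{|\alpha|=m}a_\alpha(x,\xi)^2\le\Lambda^2\sum_{|\alpha|=m}\xi_\alpha^2,\qquad
\sum_{|\alpha|=m}a_\alpha(x,\xi)\xi_\alpha\ge\Lambda^{-1}\sum_{|\alpha|=m}\xi_\alpha^2 .
\end{equation}
We write $V=W^{m,2}_0(\Omega)$ and denote the $L^2$ norm by $\|\cdot\|$. The potential and the elements of $V$ are extended by zero to $\R^N$. The operator is \emph{monotone} if $\langle Lu-Lv,u-v\rangle\ge0$ on $V$. Every linear operator satisfying \eqref{ell}, for instance $(-\Delta)^m$, is monotone.

\begin{definition}
A solution of \eqref{P} is a function $u\in C([0,\infty);L^2(\Omega))\cap L^2_{loc}([0,\infty);V)$ with $u(0)=u_0$ which satisfies the equation in $L^2_{loc}([0,\infty);V^*)$. The extinction in finite time (EFT) property means that each solution is identically zero from some time on.
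\end{definition}

When $a$ is bounded away from zero, extinction goes back to Kalashnikov \cite{Ka} for $m=1$ and to Bernis \cite{Be} for higher orders. Kondratiev and V\'eron \cite{KV} began the study of the degenerate case $\inf a=0$. They related it to the ground state energies of Schr\"odinger operators, which in our setting are
\[
\mu_n=\inf\Big\{\int_\Omega(|D^mv|^2+2^nav^2)\,dx:\ v\in V,\ \|v\|=1\Big\}.
\]
For the second order Neumann problem they deduced extinction from the convergence of $\sum\mu_n^{-1}\ln\mu_n$. The refinements of this method in \cite{BHV,BS09} lead to conditions of the form
\begin{equation}\label{KV}
\sum_n\mu_n^{-1}<\infty .
\end{equation}
For $m=1$ and $a=\exp(-\omega(|x|)/|x|^2)$, Belaud, Helffer and V\'eron \cite{BHV} showed that extinction fails if $\omega(r)\to\infty$ as $r\to0$. Belaud and Shishkov \cite{BS07} showed that it holds for regular $\omega$ with $\int_0\omega(r)\,dr/r<\infty$. In \cite{BS09}, which is our starting point, they treated all orders under \eqref{ell} and proved the EFT-property when
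\[
\int_0^1s^{-1}\big(\mathrm{meas}\{a\le s\}\big)^{\min(2m/N,\,1)}ds<\infty,
\]
with a logarithmic correction if $N=2m$. An abstract version of the spectral method is given in \cite{BD}. For quasilinear second order equations, \cite{BS22} contains necessary and sufficient conditions, with thresholds at power-like or very flat potentials. To our knowledge, no criterion covering all measurable potentials was known, even for $u_t-u_{xx}+a(x)f(u)=0$.

The numbers $\mu_n$ and the distribution function of $a$ measure the size of the regions where absorption is weak. They do not tell whether a decaying solution can pass from one such region to the next. Our condition takes this into account. It involves a constant $\gamma$, fixed arbitrarily in $(0,\gamma_0]$, where $\gamma_0<1$ depends only on $m$ and $N$.

\begin{definition}\label{chain}
An open ball $B\subset\R^N$ of radius $r$ is \emph{$s$-absorbing}, $s\ge0$, if
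\[
\gamma r^{-2m}\int_Bv^2\,dx\le\int_B(|D^mv|^2+e^sav^2)\,dx\qquad\forall v\in V .
\]
For $x\in\Omega$, let $\rho(x,s)$ be the infimum of the radii of the $s$-absorbing balls containing $x$. Points $x_0,\dots,x_n$ of $\Omega$, not necessarily distinct, form an \emph{$\eps$-chain} if the numbers $\rho_j=\rho(x_j,\eps j)$ satisfy
\[
|x_j-x_{j-1}|\le\min(\rho_{j-1},\rho_j),\qquad1\le j\le n .
\]
The \emph{duration} of the chain is $\sum_{j=0}^n\rho_j^{2m}$. We denote by $\D_\eps(a)$ the supremum of the durations of all $\eps$-chains.
\end{definition}

The radius $\rho$ is nonincreasing in $s$, so $\D_\eps(a)$ is nonincreasing in $\eps$. The condition that we study is
\begin{equation}\label{D}
\D_\eps(a)<\infty\qquad\text{for every }\eps>0 .
\end{equation}

For $m\ge2$ there is no comparison principle, and it is not clear that additional absorption preserves extinction. We therefore also consider
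\begin{equation}\label{Pb}
u_t+Lu+a(x)f(u)+b(x,t)u=0,\qquad0\le b\in L^\infty(\Omega\times(0,\infty)),
\end{equation}
with the same boundary conditions and the same notion of solution.

\begin{definition}
The \emph{uniform extinction time} $T(q)\in[0,\infty]$ is the least $T$ such that $u(t)=0$ for $t\ge T$, for every $b$ and every solution of \eqref{Pb} with $\|u_0\|\le1$.
\end{definition}

Since $\|u(t)\|$ decays exponentially, $T(q)<\infty$ implies the EFT-property for \eqref{P}. We can now state the results.

\begin{theorem}\label{T1}
Assume \eqref{ell}. There is $C_0\ge1$, depending only on $m,N,\Lambda,\gamma$ and $\operatorname{diam}\Omega$, such that for $0<\eps\le1$ and $0<q<1$:
\begin{itemize}
\item[a)] if $1-q\ge C_0\eps$, then $T(q)\le\D_\eps(a)$;
\item[b)] if $1-q\le\eps/C_0$ and $L$ is monotone, then $T(q)\ge\D_\eps(a)$.
\end{itemize}
Thus \eqref{D} implies the EFT-property for every $q$. For monotone $L$, condition \eqref{D} holds if and only if $T(q)<\infty$ for every $q\in(0,1)$.
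\end{theorem}

For second order equations the damping disappears from the statement.

\begin{theorem}\label{T2}
Let $Lu=-\operatorname{div}(\mathsf A(x)\nabla u)$ satisfy \eqref{ell}. Problem \eqref{P} has the EFT-property for every $q\in(0,1)$ if and only if \eqref{D} holds. More precisely, there is $q_*\in[0,1]$ such that the property holds for $q<q_*$ and fails for $q>q_*$, and
\[
\eps_*/C_0\le1-q_*\le C_0\eps_*,\qquad\eps_*:=\sup\{\eps\in(0,1]:\D_\eps(a)=\infty\},\quad\sup\emptyset:=0 .
\]
\end{theorem}

In one dimension the criterion is explicit.

\begin{theorem}\label{T3}
Let $\Omega$ be an interval.
\begin{itemize}
\item[a)] For every $m$, condition \eqref{D} is equivalent to
\begin{equation}\label{I}
\sup_{x\in\Omega}\int_\Omega|x-y|^{2m-1}\ln^+\Big|\int_x^ya(z)\,dz\Big|^{-1}dy<\infty .
\end{equation}
\item[b)] If $Lu=-u_{xx}$, then for each fixed $q\in(0,1)$ the EFT-property is equivalent to \eqref{I} with $m=1$.
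\end{itemize}
\end{theorem}

In higher dimensions, no condition independent of $q$ can describe the EFT-property for each fixed $q$.

\begin{theorem}\label{T4}
Let $N\ge2$, $m\ge1$ and $0\le\kappa\le1$. There is a potential $a$ in $\Omega$ which violates \eqref{KV} and for which $\kappa/3\le\eps_*\le C\kappa$, with $C=C(m,N)$. Hence, for $L=-\Delta$:
\begin{itemize}
\item[a)] the EFT-property can hold for all $q$ although \eqref{KV} fails (take $\kappa=0$);
\item[b)] there are potentials with $0<q_*<1$ (take $\kappa>0$ small).
\end{itemize}
\end{theorem}

\begin{remark}
Two questions are left open. For $m\ge2$ we prove that \eqref{D} is necessary for uniform extinction, but not that it is necessary for the single equation with $b=0$. For $m=1$ and $N\ge2$ we determine $1-q_*$ only up to a constant factor.
\end{remark}

Several of our tools are borrowed. The radius $\rho$ is related to the Otelbaev and Fefferman--Phong--Shen functions (see \cite{Sh}) and to the capacitary radius of \cite{MS}, but it need not vary slowly, or even continuously. The upper bound uses exponential weights in the manner of Agmon \cite{Ag} and Davies \cite{Da}, and IMS localization \cite{CFKS}. Our Hardy inequality adapts the device of a small power weight used by Wannebo \cite{Wa}. The lower bound is modelled on Harnack chains. In place of the Harnack inequality, we choose $b$ as a feedback which produces a double-well term like that of \cite{MM}.

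\section{Proof of Theorem \ref{T1}}

Both parts rest on the same picture. At the $j$-th point of a chain, a solution spends a time $\rho_j^{2m}$ and loses a fixed factor of its amplitude. After $j$ steps the effective potential $a|u|^{q-1}$ has therefore been multiplied by about $e^{\mathrm{const}\,(1-q)j}$.

Unless otherwise stated, $c$ and $C$ are positive constants with the same dependence as $C_0$. Put $R=2\operatorname{diam}\Omega$.

\begin{lemma}\label{elem}
Let $x\in\Omega$ and $r,\lambda>0$.
\begin{itemize}
\item[a)] If $B(x,2r)\subset\Omega$, $a\le\lambda$ in $B(x,2r)$ and $r^{2m}e^s\lambda<\gamma$, then $\rho(x,s)\ge r$.
\item[b)] If $\{y\in\Omega:a(y)<\lambda\}$ fills at most half of $B(x,r)$ and $r^{2m}e^s\lambda\ge1$, then $B(x,r)$ is $s$-absorbing.
\end{itemize}
In particular $\rho(\cdot,s)$ is locally bounded away from zero in $\Omega$, the ball $B(x,R)$ is always absorbing, and $\rho\le R$.
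\end{lemma}
\proof For a), test any ball of radius less than $r$ containing $x$ with a function equal to $1$ on that ball. Part b) follows from inequality \eqref{half} of the Appendix. \fin

\subsection{A Hardy inequality}

Fix $s\ge0$. Let $l_k=2^{-k}R$ for $k\ge0$, and let $U_k$ be the union of the $s$-absorbing balls with radius in $(l_{k+1},l_k]$. Let $Y_k$ be the set of $z\in l_k\mathbb Z^N$ such that $B(z,(3+\sqrt N)l_k)$ contains one of these balls. Define
\[
\omega(y)=\prod_{i=1}^Ne^{-\sqrt{1+y_i^2}},\qquad
\omega_k(x)=\sum_{z\in Y_k}\omega\Big(\frac{x-z}{l_k}\Big),\qquad
h_p=\sum_{k\ge0}l_k^{-p}\omega_k\quad(p\ge1),
\]
\[
H(v)=\sum_{i<m}h_{2(m-i)}|D^iv|^2,\qquad e_s(v)=|D^mv|^2+e^sav^2 .
\]
Then $\omega_k\le C$, $|D^i\omega_k|\le Cl_k^{-i}\omega_k$ for $i\le m$, and $\omega_k\ge c$ within distance $l_k$ of $U_k$. The functions $h_p=h_p(x,s)$ are nondecreasing in $s$. Since
\begin{equation}\label{geom}
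\sum_{k'\le k}l_{k'}^{-p}\omega_{k'}\le Cl_k^{-p},
\end{equation}
we have $h_ph_{p'}\le Ch_{p+p'}$.

This gives the following pointwise form of the Leibniz rule. Suppose that $|D^ig|\le Ch_i$ for $1\le i\le m$. Let $\zeta=F(\delta g)$ with $F$ smooth and $0<\delta\le1$. Then, for $l\le m$,
\begin{equation}\label{leib}
|D^l(\zeta v)-\zeta D^lv|^2\le C\delta^2\max_{1\le j\le m}|F^{(j)}(\delta g)|^2\sum_{i<l}h_{2(l-i)}|D^iv|^2 .
\end{equation}
For $l=m$ the last sum is $H(v)$.

\begin{proposition}\label{hardy}
For all $s\ge0$ and $v\in V$, $\displaystyle\int_\Omega H(v)\,dx\le C\int_\Omega e_s(v)\,dx$.
\end{proposition}
\proof By Fatou's lemma we may take $v\in C_0^\infty(\Omega)$. We first show that, for each $k$,
\begin{equation}\label{one}
\sum_{i<m}l_k^{-2(m-i)}\int\omega_k|D^iv|^2\le C\int\omega_ke_s(v).
\end{equation}
It suffices to treat one term of $\omega_k$, and by scaling we may take $z=0$, $l_k=1$. Let $B$ be the absorbing ball attached to $z$, and let $P$ be the polynomial given by \eqref{wP}. Norms on polynomials of degree less than $m$ are equivalent, so
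\[
\sum_{i<m}\int\omega|D^iP|^2\le C\int_BP^2\le C\int_Bv^2+C\int\omega|D^mv|^2\le C\int\omega e_s(v).
\]
Together with \eqref{wP}, this gives \eqref{one}.

We cannot simply add these inequalities, because $\sum_k\omega_k$ is unbounded. Restrict all sums over $k$, including those defining $h_p$ and $H$, to $k\le n$. Then $\int H(v)$ is finite and \eqref{leib} still holds, with constants independent of $n$. For $0<\beta\le1$ and $-1\le k\le n$, put
\[
\zeta_k=\exp\Big(-\beta\sum_{k<k'\le n}\omega_{k'}\Big).
\]
We claim that, with constants independent of $\beta$,
\begin{equation}\label{two}
\sum_k\omega_k\zeta_k^2\le\frac C\beta,\qquad\sum_kl_k^{-p}\omega_k\zeta_k^2\ge c\,h_p .
\end{equation}
The first bound follows by summing $\zeta_k^2-\zeta_{k-1}^2=\zeta_k^2(1-e^{-2\beta\omega_k})\ge c\beta\omega_k\zeta_k^2$. For the second, fix $x$ and let $k_0\ge0$ be the least index with $\sum_{k>k_0}\omega_k(x)\le1$. Then $\zeta_k\ge e^{-1}$ for $k\ge k_0$. If $k_0>0$, then $\sum_{k\ge k_0}\omega_k>1$, so by \eqref{geom}
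\[
\sum_{k<k_0}l_k^{-p}\omega_k\le Cl_{k_0}^{-p}\le C\sum_{k\ge k_0}l_k^{-p}\omega_k .
\]
This proves \eqref{two}.

Now apply \eqref{one} to $\zeta_kv$, and use \eqref{leib} and \eqref{two}:
\begin{align*}
c\int H(v)&\le\sum_k\sum_{i<m}l_k^{-2(m-i)}\int\omega_k\zeta_k^2|D^iv|^2\\
&\le2\sum_k\sum_{i<m}l_k^{-2(m-i)}\int\omega_k|D^i(\zeta_kv)|^2+C\beta^2\int H(v)\\
&\le C\int\sum_k\omega_k\zeta_k^2\big(e_s(v)+\beta^2H(v)\big)+C\beta^2\int H(v)\\
&\le\frac C\beta\int e_s(v)+C\beta\int H(v).
\end{align*}
Choose $\beta$ small, absorb the last term, and let $n\to\infty$. \fin

\subsection{The upper bound}

Let $t_j(x)$ be the supremum of the durations of the $\eps$-chains $x_0,\dots,x_j$ with $x_j=x$. Repeating the last point of a chain shows that $0\le t_{j-1}\le t_j\le\D_\eps(a)$.

\begin{lemma}\label{cut}
For each $j\ge1$ there is $\eta_j\in C^\infty(\Omega\times\R)$, $0\le\eta_j\le1$, such that $\eta_j=0$ for $t\le t_{j-1}(x)$, $\eta_j=1$ for $t\ge t_j(x)$, and
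\[
|\partial_t\eta_j|\le Ch_{2m}(x,\eps j),\qquad|D^i\eta_j|\le Ch_i(x,\eps j),\quad1\le i\le m .
\]
\end{lemma}
\proof Take $s=\eps j$. Choose smooth functions $\pi_k$ with values in $[0,1]$, equal to $1$ on $U_k$, supported within distance $l_k$ of $U_k$, and such that $|D^i\pi_k|\le Cl_k^{-i}\omega_k$ for $0\le i\le m$. By Lemma \ref{elem}, $\pi_0=1$ in $\Omega$, and only finitely many $\pi_k$ are nonzero on any compact subset of $\Omega$. So the functions
\[
\psi_k=\pi_k\prod_{k'>k}(1-\pi_{k'})
\]
form a smooth partition of unity in $\Omega$. If $\psi_k(x)>0$, then $x\notin U_{k'}$ for all $k'>k$, and hence $\rho(x,s)\ge l_{k+1}$.

For each $k$, take a smooth partition of unity $(\xi_{k\lambda})_\lambda$ of $\R^N$ with bounded overlap, with supports of diameter at most $l_{k+1}$, and with $|D^i\xi_{k\lambda}|\le Cl_k^{-i}$. Put
\[
E_{k\lambda}=\{x\in\Omega:\xi_{k\lambda}(x)>0,\ \rho(x,s)\ge l_{k+1}\},\qquad\tau_{k\lambda}=\sup_{E_{k\lambda}}t_{j-1}.
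\]
If $x,y\in E_{k\lambda}$, any $\eps$-chain ending at $x_{j-1}=y$ can be continued by $x_j=x$. Therefore
\begin{equation}\label{tau}
t_{j-1}(x)\le\tau_{k\lambda}\le t_j(x)-l_{k+1}^{2m}\qquad\text{for }x\in E_{k\lambda}.
\end{equation}
Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[
g_k=\sum_\lambda\xi_{k\lambda}(x)\,\Theta\big((t-\tau_{k\lambda})/l_{k+1}^{2m}\big),\qquad\eta_j=\sum_k\psi_kg_k .
\]
By \eqref{tau}, $\eta_j$ has the required values. The bound for $\partial_t\eta_j$ follows from $\psi_k\le C\omega_k$.

Locally, $\eta_j$ coincides for large $k$ with $G_k$, where $G_0=g_0$ and $G_k=\pi_kg_k+(1-\pi_k)G_{k-1}$. We prove by induction on $i\ge1$ that $|D^iG_k|\le C\sum_{k'\le k}l_{k'}^{-i}\omega_{k'}$ in $\Omega$. By the induction hypothesis and \eqref{geom}, $|D^{i'}G_{k-1}|\le Cl_k^{-i'}$ for $0\le i'<i$. The Leibniz rule then gives $|D^iG_k|\le|D^iG_{k-1}|+Cl_k^{-i}\omega_k$. Summing over $k$ completes the induction. \fin

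\noindent\textit{Proof of Theorem \ref{T1} a).} Fix an integer $J\ge1$ and put $\nu=\sum_{j=1}^J\eta_j$. If $0<\eta_j<1$ at some point, then at that point $\eta_i=1$ for $i<j$ and $\eta_i=0$ for $i>j$, so $\lceil\nu\rceil=j$. All derivatives of $\eta_j$ vanish a.e.\ on the set where $\eta_j\in\{0,1\}$. Hence, a.e.,
\[
|\nu_t|\le Ch_{2m}^*,\qquad|D^i\nu|\le Ch_i^*\quad(1\le i\le m),\qquad\text{where }h_p^*=h_p(x,\eps\lceil\nu\rceil).
\]
Define $H^*$ as $H$, with $h_p^*$ in place of $h_p$. By Proposition \ref{hardy} with $s=\eps J$, $\int H^*(v)\le C(J)\|D^mv\|^2$. By \eqref{leib}, multiplication by a smooth function of $\nu(\cdot,t)$ is therefore bounded on $V$, uniformly in $t$.

We claim that, with $C$ independent of $J$ and $\eps$,
\begin{equation}\label{star}
\int H^*(w)\le C\int\big(|D^mw|^2+e^{\eps\nu}aw^2\big)\qquad\forall w\in V .
\end{equation}
Let $M\ge1$ be an integer, and let $F\in C_0^\infty(-1,2)$ equal $1$ near $[0,1]$. For $i\ge0$, apply Proposition \ref{hardy} with $s=\eps M(i+1)$ to $F(\nu/M-i)w$. By \eqref{leib},
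\[
\int_{\{i\le\nu/M\le i+1\}}H^*(w)\le C\int_{\{i-1<\nu/M<i+2\}}\Big(|D^mw|^2+M^{-2}H^*(w)+e^{\eps\nu+2M}aw^2\Big).
\]
Summing over $i$ and fixing $M$ large gives \eqref{star}.

Let $k_*=1+N/4m$. Considering separately the cases $|w|^{4m/N}\le e^{\eps\nu}$ and $|w|^{4m/N}>e^{\eps\nu}$, we get
\[
e^{\eps\nu}aw^2\le e^{k_*\eps\nu}a|w|^{1+q}+|w|^{2+4m/N}.
\]
The Gagliardo--Nirenberg inequality $\int|w|^{2+4m/N}\le C\|w\|^{4m/N}\|D^mw\|^2$ then turns \eqref{star} into
\begin{equation}\label{nl}
\int H^*(w)\le C\big(1+\|w\|^{4m/N}\big)\|D^mw\|^2+C\int e^{k_*\eps\nu}a|w|^{1+q}.
\end{equation}

Let $u$ solve \eqref{Pb} with $\|u_0\|\le1$, and put $w=e^{\delta\nu}u$ with $0<\delta\le1$. Then $\|w\|^2$ is absolutely continuous and
\[
\frac12\frac d{dt}\|w\|^2=\langle u_t,e^{\delta\nu}w\rangle+\delta\int\nu_tw^2 .
\]
Indeed, this holds for smooth functions $u$ with compact support in $x$. These are dense in $\{u\in L^2(0,T;V):u_t\in L^2(0,T;V^*)\}$, and by the bounds above the integrated identity passes to the limit.

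By \eqref{leib},
\[
D^mu=e^{-\delta\nu}(D^mw+E_1),\qquad D^m(e^{\delta\nu}w)=e^{\delta\nu}(D^mw+E_2),
\]
where $|E_1|^2+|E_2|^2\le C\delta^2H^*(w)$. So \eqref{ell} gives
\begin{align*}
\sum_{|\alpha|=m}a_\alpha D^\alpha(e^{\delta\nu}w)&\ge\Lambda^{-1}|D^mw+E_1|^2-\Lambda|D^mw+E_1||E_2-E_1|\\
&\ge c|D^mw|^2-C\delta^2H^*(w).
\end{align*}
Using the equation and $b\ge0$, we obtain
\[
\frac12\frac d{dt}\|w\|^2+c\|D^mw\|^2+\int e^{(1-q)\delta\nu}a|w|^{1+q}\le C\delta\int H^*(w).
\]
Fix $\delta$ small, and suppose that $(1-q)\delta\ge k_*\eps$. By \eqref{nl}, $\frac d{dt}\|w\|^2\le0$ a.e.\ on the set where $\|w\|\le2$. Since $w(0)=u_0$, we have $\|w(t)\|\le1$ for all $t$. For $t\ge\D_\eps(a)$ we have $\nu=J$ throughout $\Omega$, so $\|u(t)\|\le e^{-\delta J}$. As $J$ is arbitrary, $u(t)=0$. \fin

\subsection{The lower bound}

In this subsection $L$ is monotone. Fix $\chi\in C^\infty(\R^N)$, $0\le\chi\le1$, which is positive exactly in the unit ball. For $B=B(y,r)$ put $\chi_B(x)=\chi((x-y)/r)$. Let $c_0=c_0(m,N)\le1/\sqrt2$ be the constant of \eqref{overlap}, let $\theta=c_0^2/4$, and let $\gamma_1=\gamma_1(m,N)$ be given by Lemma \ref{rigid} for this $\theta$.

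By a \emph{profile} in $B$ we mean a function $\varphi=\chi_Bv$ with $v\in V$, $\|\varphi\|=1$ and $r^m\|D^mv\|_{L^2(B)}\le\gamma_1$. By \eqref{chiv}, a profile satisfies $\|D^m\varphi\|\le Cr^{-m}$. The next lemma steers a solution towards a multiple of a given profile.

\begin{lemma}\label{step}
For every $A\ge1$ there is $K\ge1$, depending only on $A,m,N,\Lambda$, with the following property. Let $\varphi$ be a profile in a ball of radius $r$, let $\sigma>0$, and suppose that
\[
\|u_0/\sigma-\varphi\|<1-\theta,\qquad r^{2m}\int a|\varphi|^{1+q}\le A(\sigma e^{-K})^{1-q}.
\]
Then, for some bounded $b\ge0$, equation \eqref{Pb} has a solution on $[0,\tau]$, $\tau=Ar^{2m}$, with initial value $u_0$ and $\|e^Ku(\tau)/\sigma-\varphi\|\le\theta$.
\end{lemma}
\proof Put $\sigma(t)=\sigma e^{-Kt/\tau}$ and
\[
g(x,w)=\operatorname{sign}(\varphi(x)-w)\min(|w|,|w-\varphi(x)|).
\]
This is the median of the three numbers $-|w|$, $\varphi(x)-w$, $|w|$, so it is $1$-Lipschitz in $w$. Consider
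\[
u_t+Lu+af(u)+\frac K\tau\big(u-\sigma(t)g(x,u/\sigma(t))\big)=0 .
\]
The last term is Lipschitz and nondecreasing in $u$, so a solution exists (see Section \ref{known}). Since $|g|\le|w|$, this term equals $b(x,t)u$ with $0\le b\le2K/\tau$.

The function $w=u/\sigma(t)$ satisfies
\[
w_t+\sigma(t)^{-1}Lu+\sigma(t)^{q-1}af(w)=\frac K\tau g(x,w).
\]
We test with $w-\varphi$. We have
\[
g(x,w)(w-\varphi)\le-\min(|w|,|w-\varphi|)^2,\qquad f(w)(w-\varphi)\ge-|\varphi|^{1+q}.
\]
With \eqref{ell} and Young's inequality, this gives
\[
\frac{r^{2m}}2\frac d{dt}\|w-\varphi\|^2+\frac{r^{2m}}{2\Lambda}\|D^mw\|^2+\frac KA\int\min(|w|,|w-\varphi|)^2\le C+A .
\]
By Lemma \ref{rigid} and scaling, we can choose $K$ so that the second and third terms add up to at least $C+A+1$ whenever $\theta\le\|w-\varphi\|\le1-\theta$. At almost all such times, $\frac d{dt}\|w-\varphi\|^2\le-2r^{-2m}$. Hence $\|w-\varphi\|$ never reaches $1-\theta$. It becomes at most $\theta$ before the time $r^{2m}$, and stays so afterwards. \fin

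\begin{proposition}\label{balls}
For every $A\ge1$ there is $K_1$, depending on $A$ and on the same data as $C_0$, with the following property. Let $0<\eps\le1$. Let $B_0,\dots,B_n$ be balls of radii $r_i\le R$ such that, of any two consecutive balls, one contains the other and has at most three times its radius. Suppose that there are $v_i\in V$ with
\[
\int_{B_i}v_i^2=1,\qquad r_i^{2m}\int_{B_i}|D^mv_i|^2\le\gamma,\qquad r_i^{2m}\int_{B_i}av_i^2\le Ae^{-\eps i}.
\]
If $1-q\le\eps/K_1$, then $T(q)\ge A\sum_ir_i^{2m}$.
\end{proposition}
\proof Write $[\varphi]=\varphi/\|\varphi\|$. Let $B'\subset B$ be two consecutive balls, taken in either order, and let $v',v$ be their functions. Consider
\[
[\chi_Bv],\qquad[\chi_{B'}v],\qquad\big[\,[\chi_{B'}v]\pm[\chi_{B'}v']\,\big],\qquad[\chi_{B'}v'],
\]
with the sign chosen so that the sum has norm at least $\sqrt2$. By \eqref{overlap}, all the norms by which we divide are at least $c(m,N)$. So, if $\gamma_0$ is small, the first function is a profile in $B$ and the others are profiles in $B'$. Moreover, neighbouring functions in this list have scalar product at least $c_0$ in absolute value.

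Join these lists and change signs where necessary. We obtain profiles $\varphi_0,\dots,\varphi_{3n}$ with $\varphi_{3i}=\pm[\chi_{B_i}v_i]$ and $\int\varphi_p\varphi_{p+1}\ge c_0$. If $r$ is the radius belonging to $\varphi_p$, then $r^{2m}\int a\varphi_p^2\le CAe^{-\eps p/3}$. By H\"older's inequality,
\[
r^{2m}\int a|\varphi_p|^{1+q}\le C\Big(r^{2m}\int a\varphi_p^2\Big)^{(1+q)/2}\le A'e^{-\eps(p+1)/6},
\]
where $A'=CA\ge A$. Let $K$ be the constant of Lemma \ref{step} for $A'$, and put $K_1=6K$. Then $\varphi_p$ satisfies the second hypothesis of that lemma with $\sigma=\sigma_p:=(e^{-K}/c_0)^p\ge e^{-Kp}$.

Start from $u_0=\varphi_0$, and apply the lemma successively to the pairs $(\varphi_p,\sigma_p)$. After step $p$, the state $u$ satisfies $\|u/\sigma_{p+1}-c_0\varphi_p\|\le c_0\theta$. Since $\|c_0\varphi_p-\varphi_{p+1}\|\le\sqrt{1-c_0^2}\le1-2\theta$, the first hypothesis holds for the next step. The final state is not zero, and the elapsed time is at least $A\sum r_i^{2m}$. We continue the solution with $b=0$. \fin

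\noindent\textit{Proof of Theorem \ref{T1} b).} Let $x_0,\dots,x_n$ be an $\eps$-chain. Consecutive radii $\rho_j$ need not be comparable, so we first pass to the set of indices $S$ given by Lemma \ref{prune}.

Let $j<k$ be consecutive in $S$, and let $d=\min(\rho_j,\rho_k)\ge|x_j-x_k|$. We join $B(x_j,\rho_j/4)$ to $B(x_k,\rho_k/4)$ in three stages. First we shrink concentrically to $B(x_j,d/4)$. Then we use
\[
B(x_j,d/4)\subset B\big(\tfrac12(x_j+x_k),3d/4\big)\supset B(x_k,d/4).
\]
Finally we expand concentrically. In the concentric stages the radius changes by the factor $3$ at every step except possibly the last. This adds at most $3+|\ln(\rho_j/\rho_k)|$ balls.

Let $B_0,B_1,\dots$ be the whole sequence, with radii $r_i$. By Lemma \ref{prune} (iii), the index of $B(x_k,\rho_k/4)$ is at most $7k+\ln(R/\rho_k)$. Assign the shrinking balls to $j$ and the other new balls to $k$. Then every $B_i$ is assigned to some $j\in S$ such that
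\[
x_j\in B_i,\qquad r_i<\rho_j,\qquad i\le7j+1+\ln(R/r_i).
\]
By the definition of $\rho$, the ball $B_i$ is not $\eps j$-absorbing. So there is $v_i\in V$ with $\int_{B_i}v_i^2=1$ and $r_i^{2m}\int_{B_i}e_{\eps j}(v_i)<\gamma$. Since $a\le1$ and $\eps\le1$,
\[
r_i^{2m}\int_{B_i}av_i^2\le\min(e^{-\eps j},r_i^{2m})\le Ce^{-\eps\max(j,\,\ln(R/r_i))}\le Ce^{-\eps i/8}.
\]
Apply Proposition \ref{balls} with $\eps/8$ in place of $\eps$ and with $A=\max(C,2\cdot16^m)$. For $1-q\le\eps/(8K_1)$ we get, by Lemma \ref{prune} (ii),
\[
T(q)\ge A\sum_{j\in S}(\rho_j/4)^{2m}\ge\sum_{j=0}^n\rho_j^{2m}.
\]
It remains to take the supremum over all chains. \fin

\begin{remark}
Condition \eqref{KV} implies \eqref{D} for every $m$. Indeed, suppose that a ball $B$ of radius $r$ is not $s$-absorbing, and that $v$ violates the inequality of Definition \ref{chain}. By \eqref{chiv} and \eqref{overlap}, the test function $\chi_Bv$ gives $\mu_{\lfloor s\rfloor}\le Cr^{-2m}$. Hence $\rho(x,s)^{2m}\le C/\mu_{\lfloor s\rfloor}$, and $\D_\eps(a)\le C\eps^{-1}\sum_n\mu_n^{-1}$ for $\eps\le1$.
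\end{remark}

\section{Second order case}

\noindent\textit{Proof of Theorem \ref{T2}.} Let $\bar u_q$ be the solution of \eqref{P} with initial value $1$, so that $0\le\bar u_q\le1$. Let $u$ be any solution of \eqref{Pb}. By comparison, $|u(t)|\le e^{-tL}|u_0|$. By \eqref{nash}, there is a time $t_0$, depending on $u$ only through an upper bound for $\|u_0\|$, such that $|u(t_0)|\le1$. Since $b\ge0$, comparison gives $|u(t_0+t)|\le\bar u_q(t)$.

The following statements are therefore equivalent: problem \eqref{P} has the EFT-property; $\bar u_q$ vanishes in finite time; $T(q)<\infty$.

If $q<q'$, then $z^q\ge z^{q'}$ on $[0,1]$, so $\bar u_q\le\bar u_{q'}$. This proves the existence of $q_*$. If $\eps_*<\eps<1/C_0$, Theorem \ref{T1} a) gives extinction for $q=1-C_0\eps$. If $0<\eps<\eps_*$, Theorem \ref{T1} b) excludes it for $q=1-\eps/C_0$. Both bounds for $1-q_*$ follow, the upper one being trivial when $C_0\eps_*\ge1$. In particular, $q_*=1$ if and only if $\eps_*=0$, which is \eqref{D}. \fin

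\section{One-dimensional case}

This section contains the proof of Theorem \ref{T3}. For $x\in\Omega$ and $s\in\R$, the set $J(x,s)=\{y\in\Omega:|\int_x^ya|<e^{-s}\}$ is an open interval containing $x$. The integral in \eqref{I} equals $\int_0^\infty\int_{J(x,s)}|x-y|^{2m-1}dy\,ds$. Hence \eqref{I} is equivalent to
\begin{equation}\label{J}
\sup_{x\in\Omega}\sum_{k\ge0}|J(x,k)|^{2m}<\infty .
\end{equation}

\begin{lemma}\label{mass}
Let $\beta=1/(2m+1)$. If an interval $B$ of radius $r\le R$ is not $s$-absorbing, then $\int_Ba\le Ce^{-\beta s}$.
\end{lemma}
\proof Map $B$ affinely onto $(-1,1)$, and let $\tilde a$ be the transported potential. There is $v$ with $\int_{-1}^1v^2=1$ and $\int_{-1}^1(|v^{(m)}|^2+r^{2m}e^s\tilde av^2)<\gamma$. This function is within $C(m)\sqrt\gamma$, in the $C^{m-1}$ norm, of a polynomial of degree less than $m$. For small $\gamma_0$ it follows that $\max_{k<m}|v^{(k)}|\ge c$ at every point.

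These derivatives are bounded in $C^{1/2}$. So $(-1,1)$ splits into a bounded number of intervals, on each of which $|v^{(k)}|\ge c/2$ for one fixed $k<m$. By \eqref{vdc}, $\mathrm{meas}\{|v|\le\delta\}\le C\delta^{1/m}$ for all $\delta>0$. Consequently
\[
\int_Ba=r\int_{-1}^1\tilde a\le Cr\delta^{1/m}+r^{1-2m}e^{-s}\delta^{-2}.
\]
Choose $\delta=(e^{-\beta s}/r)^m$. \fin

\noindent\textit{Proof of Theorem \ref{T3} a).} Assume \eqref{J}, and let $x_0,\dots,x_n$ be an $\eps$-chain. The set $\Omega\cap\bigcup_{k\ge j}B(x_k,\rho_k)$ is an interval which contains $x_n$ and has length at least $\rho_j/2$. By Lemma \ref{mass}, the integral of $a$ over it is at most $C\sum_{k\ge j}e^{-\beta\eps k}$. Hence
\[
\rho_j\le2|J(x_n,\beta\eps j-C(\eps))| ,
\]
and \eqref{J} bounds the duration independently of the chain.

Conversely, fix $x$ and $n$. The intervals $J_k'=x+\frac12(J(x,k)-x)$, $0\le k\le n$, decrease and have their closures in $\Omega$. Between $J_k'$ and $J'_{k+1}$ insert nested intervals, each one third as long as the preceding one, until the ratio to $|J'_{k+1}|$ is at most $3$. In the resulting sequence, each $B_i$ lies in some $J_k'$ with $i\le k+1+\ln(R/r_i)$. Take $v_i\in V$ equal to $|B_i|^{-1/2}$ on $B_i$. Then
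\[
r_i^{2m}\int_{B_i}av_i^2\le C\int_{B_i}a\le C\min(e^{-k},r_i)\le Ce^{-i/2}.
\]
Proposition \ref{balls}, applied to $L=(-\partial_x^2)^m$, gives $T(q)\ge c\sum_{k\le n}|J(x,k)|^{2m}$ for some $q$ independent of $x$ and $n$. If \eqref{D} holds, then $T(q)<\infty$ by Theorem \ref{T1} a), and \eqref{J} follows. \fin

\noindent\textit{Proof of Theorem \ref{T3} b).} Only necessity remains to be proved. For an interval $J\subset\Omega$, let $\phi_J(y)=\sin(\pi\operatorname{dist}(y,\partial J)/|J|)$. Let $p$ solve $-p''=a$ in $J$ with $p=0$ on $\partial J$. Then $0\le p\le\frac12|J|\phi_J\int_Ja$. For $\sigma>0$, the function
\[
z=\sigma e^{-\pi^2t/|J|^2}\phi_J-\sigma^qp
\]
is a subsolution in $J$, because $z_t-z_{xx}=-\sigma^qa$ and $z\le\sigma$. By comparison, if $\bar u_q(t_0)\ge\sigma\phi_J$ in $J$ and $\sigma^{q-1}|J|\int_Ja\le1/3$, then
\begin{equation}\label{sub}
\bar u_q\big(t_0+|J|^2/2\pi^2\big)\ge e^{-1}\sigma\phi_J\quad\text{in }J .
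\end{equation}

Fix an integer $k_0\ge0$ with $2Re^{-k_0}\le1/3$. For $k\ge k_0$ put $J_k=J(x,k)$ and $\sigma_k=e^{k_0-k}|J_k|/R\le1$. Since $\int_{J_k}a\le2e^{-k}$, we have $\sigma_k^{q-1}|J_k|\int_{J_k}a\le1/3$. Also $|J_k|\phi_{J_k}\ge|J_{k+1}|\phi_{J_{k+1}}$ in $J_{k+1}$. So \eqref{sub} can be iterated, and $\bar u_q$ does not vanish before the time $(2\pi^2)^{-1}\sum_{k\ge k_0}|J(x,k)|^2$. As $x$ is arbitrary, extinction of $\bar u_q$ implies \eqref{J}. \fin

\section{Proof of Theorem \ref{T4}}

The potential is small in a sequence of wells joined by thin tubes. We may suppose that $0\in\Omega$, and we write $x=(x^1,x')$. Let $k_0$ be large. For $k\ge k_0$ put
\[
s_k=16^{mk},\qquad d_k=2^{-k}/s_k,\qquad z_k=(2^{-k},0),
\]
\[
O_k=B(z_k,4^{-k}),\qquad Z_k=\{2^{-k-1}<x^1<2^{-k},\ |x'|<d_k\}.
\]
Let $a=e^{-s_k}$ in the well $O_k$, let $a=e^{-\kappa s_k}$ in the part of $Z_k$ outside the wells, and let $a=1$ in the rest of $\Omega$.

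\medskip\noindent\textit{Failure of \eqref{KV}.} A test function supported in $O_k$ gives $\mu_n\le Cs_k$ for $n\le s_k$. So every block $s_{k-1}<n\le s_k$ contributes at least $c$ to the series.

\medskip\noindent\textit{Lower bound for $\eps_*$.} Let $\kappa>0$. By Lemma \ref{elem} a), for $s\le\kappa s_k$ we have $\rho(z_k,s)\ge4^{-k}/2$, and $\rho(x,s)\ge d_k/2$ on the segment $[z_k,z_{k+1}]$. For $k=k_0,k_0+1,\dots$ in turn, repeat the point $z_k$ exactly $s_k$ times, and then move to $z_{k+1}$ in $s_k$ steps of length $d_k/2$. The indices used up to stage $k$ do not exceed $3s_k$, so each initial part of this sequence is a $(\kappa/3)$-chain. Every well adds at least $4^{-m}$ to the duration. Hence $\D_{\kappa/3}(a)=\infty$.

\medskip\noindent\textit{Upper bound for $\eps_*$.} Divide the space into the slabs
\[
\Sigma_{k_0}=\{2^{k_0}x^1\ge\tfrac34\},\qquad\Sigma_k=\{\tfrac34\le2^kx^1<\tfrac32\}\quad(k>k_0),\qquad\Sigma_\infty=\{x^1\le0\}.
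\]
The part of $\Omega$ where $a<1$ lies in the cusp $\{0<x^1<2^{1-k_0},\ |x'|\le4(x^1)^2\}$. If $x\in\Sigma_k$ and $r\ge C4^{-k}$, the cusp fills at most half of $B(x,r)$. So, by Lemma \ref{elem} b),
\begin{equation}\label{e1}
\rho(x,s)\le\max(C4^{-k},e^{-s/2m})\qquad\text{in }\Sigma_k,\ k\le\infty .
\end{equation}
If $x\in\Sigma_k$ and $s\ge2s_k$, then $a\ge e^{-s/2}$ in $\Omega\cap B(x,e^{-s/4m})$, so this ball is $s$-absorbing. Thus
\begin{equation}\label{e2}
\rho(x,s)^{2m}\le e^{-s/2}+Cs_k^{-1}\mathbf 1_{\{s<2s_k\}}\qquad\text{in }\Sigma_k,
\end{equation}
where the last term is absent for $k=\infty$.

Next consider the gates $\Gamma_k=\{\frac58<2^kx^1<\frac78\}$, of width $2^{-k}/4$. Define $C_1=C_1(m)$ by $d_k^{2m}=e^{-C_1k}$. A ball of radius $Cd_k$ centred in $\Gamma_k$ meets no well, and no tube other than $Z_k$. Lemma \ref{elem} b), with $\lambda=1$ and with $\lambda=e^{-\kappa s_k}$, gives
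\[
\rho(x,s)\le Cd_k\min\big(1,e^{-(s-C_1k-\kappa s_k)/2m}\big)\qquad\text{for }x\in\Gamma_k,\ s\ge C_1k .
\]
Let $0<\eps\le1$. Every $\eps$-chain therefore satisfies
\begin{equation}\label{e3}
\sum_{j:\ x_j\in\Gamma_k,\ \eps j\ge C_1k}\rho_j\le C2^{-k}\,\frac{\kappa+1/s_k}\eps\le\frac{2^{-k}}8,
\end{equation}
provided that $\eps\ge C_2\kappa$ and $k\ge k_1$. Here $C_2=C_2(m,N)$, and $k_1>k_0$ is large, depending on $\eps$.

Suppose that $\eps\ge C_2\kappa$. Let $j_0$ be the first index, if there is one, such that $x_{j_0}\in\Sigma_k$ and $\eps j_0\ge C_1(k+1)$ for some finite $k\ge k_1+2$. After $j_0$, the steps that start in $\Sigma_{k-2}\cup\dots\cup\Sigma_{k+2}$ have length at most $C4^{-k}$, by \eqref{e1}. To leave these five slabs, the chain must cross $\Gamma_{k+1}$ or $\Gamma_{k-2}$. The entering step covers less than half of the width of the gate. By \eqref{e3}, the steps that start in the gate together cover at most half of it. So the chain stays in the five slabs.

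Now sum \eqref{e2} along the chain. The terms $e^{-\eps j/2}$ give at most $C/\eps$, and the other terms give at most $C/\eps$ for each slab. We use this for the slabs with index less than $k_1+2$ and for the five slabs above. Any other slab $\Sigma_l$ is visited only while $\eps j<C_1(l+1)$, so it gives at most $Cl/(\eps s_l)$, which is summable in $l$. Thus $\D_\eps(a)<\infty$, and $\eps_*\le C_2\kappa$. Assertions a) and b) now follow from Theorem \ref{T2}. \fin

\begin{remark}
Constant chains show that \eqref{D} implies $\sup_x\int_0^\infty\rho(x,s)^{2m}ds<\infty$. By \eqref{e2}, the potentials above satisfy this pointwise condition also when $\kappa>0$. So for $N\ge2$ the chains cannot be replaced by single points.
\end{remark}

\section{Appendix}

\subsection{Poincar\'e inequalities and polynomials}

Let $\mathcal P$ be the space of polynomials of degree less than $m$, and let $\mathbb B$ be the unit ball. Every $v\in W^{m,2}(\mathbb B)$ is within $C\|D^mv\|_{L^2(\mathbb B)}$ of $\mathcal P$ in the $W^{m,2}$ norm. The unit sphere of $\mathcal P$ is compact, and its elements vanish only on null sets. This gives the next three facts, with constants depending only on $m$ and $N$, when $\gamma_0$ is small. First,
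\begin{equation}\label{chiv}
\|v\|_{W^{m,2}(\mathbb B)}\le C\big(\|\chi v\|+\|D^mv\|_{L^2(\mathbb B)}\big).
\end{equation}
Second, if $B$ has radius $r$ and $E\subset B$ has at least half of its measure, then
\begin{equation}\label{half}
\gamma\int_Bv^2\le r^{2m}\int_B|D^mv|^2+\int_Ev^2 .
\end{equation}
Third, let $\int_Bv^2=1$ and $r^{2m}\int_B|D^mv|^2\le\gamma$, and let $B'\subseteq B$ be a ball of radius at least $r/3$. Then
\begin{equation}\label{overlap}
\int\chi_B\chi_{B'}v^2\ge c_0,\qquad\int\chi_{B'}^2v^2\ge c_0 .
\end{equation}
The constant $c_0$ is not affected when $\gamma_0$ is decreased further.

The measure $e^{-|t|}dt$ satisfies a Poincar\'e inequality on $\R$. So do its products, and so does the comparable measure $\omega\,dy$. Choose $P\in\mathcal P$ with $\int\omega D^\alpha(v-P)=0$ for $|\alpha|<m$. Iteration then gives
\begin{equation}\label{wP}
\sum_{i<m}\int\omega|D^i(v-P)|^2\le C\int\omega|D^mv|^2 .
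\end{equation}

\begin{lemma}\label{rigid}
For $0<\theta<1/2$ there is $\gamma_1=\gamma_1(m,N,\theta)>0$ such that, for every $M$, the following holds with some $K=K(m,N,\theta,M)$. Let $v\in W^{m,2}(\mathbb B)$, $\varphi=\chi v$, $\|\varphi\|=1$ and $\|D^mv\|_{L^2(\mathbb B)}\le\gamma_1$. If $w\in W^{m,2}(\R^N)$ and $\theta\le\|w-\varphi\|\le1-\theta$, then
\[
\|D^mw\|^2+K\int_{\R^N}\min(|w|,|w-\varphi|)^2\ge M .
\]
\end{lemma}
\proof Suppose that for some $M$ the inequality fails for pairs $v_n,w_n$ with $K=n$. By \eqref{chiv}, $v_n$ is bounded in $W^{m,2}(\mathbb B)$. The sequence $w_n$ is bounded in $W^{m,2}(\R^N)$ and tends to zero in $L^2(\R^N\setminus\mathbb B)$. So subsequences converge in $L^2$ to functions $v,w$ which satisfy the hypotheses, and $w=\mathbf 1_E\chi v$ for some measurable $E\subset\mathbb B$.

The functions $v'=w/\chi=\mathbf 1_Ev$ and $v''=v-v'$ belong to $W^{m,2}_{loc}(\mathbb B)$. The derivatives of a Sobolev function vanish a.e.\ on its zero set, so $D^mv'=\mathbf 1_ED^mv$. Hence $v',v''\in W^{m,2}(\mathbb B)$, and $D^mv'$, $D^mv''$ have norm at most $\gamma_1$. Also $\|v'\|\ge\|w\|\ge\theta$ and $\|v''\|\ge\|w-\varphi\|\ge\theta$.

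It follows that $v'/\|v'\|$ and $v''/\|v''\|$ are within $C\gamma_1/\theta$, in $L^2(\mathbb B)$, of polynomials $P',P''\in\mathcal P$ of norm $1$. Since $v'v''=0$, we get $\int_{\mathbb B}|P'P''|\le C\gamma_1/\theta$. By compactness, this integral is at least $c(m,N)>0$. This is a contradiction if $\gamma_1$ is small. \fin

\subsection{Removing oscillations from a chain}

\begin{lemma}\label{prune}
Let $0<\rho_j\le R$ for $0\le j\le n$, and let $|x_j-x_{j-1}|\le\min(\rho_{j-1},\rho_j)$. There is a set $S\subset\{0,\dots,n\}$ such that:
\begin{itemize}
\item[(i)] $|x_j-x_k|\le\min(\rho_j,\rho_k)$ whenever $j<k$ are consecutive in $S$;
\item[(ii)] $\sum_{j\in S}\rho_j^{2m}\ge\frac12\sum_{j=0}^n\rho_j^{2m}$;
\item[(iii)] for each $k\in S$, the total variation of $\ln\rho_j$ on $S\cap[0,k]$ is at most $4k+\ln(R/\rho_k)$.
\end{itemize}
\end{lemma}
\proof Put $\rho_{-1}=\infty$. For $-1\le i\le k-2$ and $k\le n$, call the open interval $(i,k)$ a \emph{gap} if
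\[
\sum_{i<l<k}\rho_l\le\tfrac12\min(\rho_i,\rho_k).
\]
Let $S$ consist of the indices $0,\dots,n$ which lie in no gap. Two gaps $(i,k)$ and $(i',k')$ cannot satisfy $i<i'<k<k'$, since then $\rho_{i'}\le\rho_k/2$ and $\rho_k\le\rho_{i'}/2$. So the maximal gaps are disjoint, and their endpoints lie in $S\cup\{-1\}$.

Let $j<k$ be consecutive in $S$, with $k>j+1$. Then $(j,k)$ is a gap, and $|x_j-x_k|\le2\sum_{j<l<k}\rho_l$. This gives (i). Every maximal gap $(i,k)$ satisfies $\sum_{i<l<k}\rho_l^{2m}\le\rho_k^{2m}$, which gives (ii).

Fix $k\in S$. For $\lambda>0$, let $U(\lambda)$ be the number of pairs $j'<k'\le k$, consecutive in $S$, with $\rho_{j'}<\lambda\le\rho_{k'}$. For such a pair, let $i\ge-1$ be the last index before $j'$ with $\rho_i\ge\lambda$. Then $\rho_l<\lambda$ for all $l\in(i,k')$, so different pairs give disjoint intervals. The interval $(i,k')$ contains $j'\in S$, so it is not a gap, and $\sum_{i<l<k'}\rho_l>\lambda/2$. Therefore
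\[
U(\lambda)\le\frac2\lambda\sum_{0\le l<k,\ \rho_l<\lambda}\rho_l,\qquad\int_0^\infty U(\lambda)\frac{d\lambda}\lambda\le2k .
\]
The last integral is the positive variation of $\ln\rho_j$ on $S\cap[0,k]$. The negative variation exceeds it by at most $\ln(R/\rho_k)$. \fin

\subsection{Known results used above}\label{known}

\textit{Existence} \cite[Chapter 2]{Li}. Let $\mathcal A(t):V\to V^*$ be measurable in $t$, monotone and hemicontinuous, with $\|\mathcal A(t)v\|_{V^*}\le C(1+\|v\|_V)$ and $\langle\mathcal A(t)v,v\rangle\ge c\|v\|_V^2$. Then $u_t+\mathcal A(t)u=0$ has a unique solution for each initial value in $L^2(\Omega)$.

\medskip\noindent\textit{Second order operators.} For $L$ as in Theorem \ref{T2}, the comparison principle for \eqref{Pb} follows by testing with the positive part of a difference. The Nash--Aronson bound \cite{Ar} and the Poincar\'e inequality give
\begin{equation}\label{nash}
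\|e^{-tL}u_0\|_{L^\infty}\le Ce^{-ct}\|u_0\|,\qquad t\ge1 .
\end{equation}

\noindent\textit{Sublevel estimate} (see \cite{CCW}). If $k\ge1$, $v\in C^k$ and $|v^{(k)}|\ge1$ on an interval, then on that interval
\begin{equation}\label{vdc}
\mathrm{meas}\{|v|\le\delta\}\le C(k)\,\delta^{1/k}.
\end{equation}

\end{document}
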